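\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sS}{\mathscr S}
\newcommand{\cR}{\mathcal R}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Overlap fluctuations and effective resistance]{Overlap fluctuations of non-convex multi-species\\ spin glasses and effective resistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

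\begin{abstract}
We couple spin glasses with finitely many levels of replica symmetry breaking through a Gaussian interaction whose covariance need not be convex. As the coupling grows, we identify the leading deviation from overlap synchronization and the limit law of the free energy, in terms of volumes of explicit polytopes. For pair interactions on a graph, the mean square difference between two overlaps is asymptotically proportional to the effective resistance.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how the geometry of the interaction acts on the overlaps of a multi-species spin glass. The limit free energy of non-convex models, identified in \cite{CIM} for centered Ising spins, says little about this. For balanced models it equals the free energy of a single species \cite[Section~9]{CIM}, so it does not distinguish between two regular graphs of the same degree. We study the regime in which each species is a large spin glass and the variance of the interaction between species is of order one. We show that, as this variance grows, the effect of the geometry can be computed exactly.

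In this regime each species is represented by its limit Gibbs measure, a Ruelle cascade. Let $\sS$ be a set of $n\ge2$ species, let $k\ge1$, and fix
\[
0=m_0<m_1<\dots<m_k<m_{k+1}=1,\qquad 0\le q_{s,0}<\dots<q_{s,k}\le1\quad(s\in\sS).
\]
For $s\in\sS$, $1\le j\le k$ and each word $\alpha\in\N^{j-1}$, where $\N=\{1,2,\dots\}$, let $(u_s(\alpha a))_{a\in\N}$ enumerate a Poisson process on $\R$ of intensity $m_je^{-m_ju}\dd u$. These processes are independent. We write $\alpha|_j$ for the first $j$ letters of $\alpha$. The total mass of a single cascade has the law of
\[
\Sigma=\sum_{\alpha\in\N^k}\exp\Big(\sum_{j=1}^ku_s(\alpha|_j)\Big).
\]

A configuration is an element $\sigma=(\sigma_s)_{s\in\sS}$ of $(\N^k)^\sS$. The \textbf{profile} $\sigma\wedge\sigma'\in\cR=\{0,\dots,k\}^\sS$ of two configurations records, for each $s$, the length of the longest common prefix of $\sigma_s$ and $\sigma'_s$. For $r\in\cR$ we set $q(r)=(q_{s,r_s})_{s\in\sS}$, and the overlap vector is $R=q(\sigma\wedge\sigma')$. The constant profile with value $i$ is denoted by $\bar i$. The overlaps are synchronized when the profile is constant.

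Let $\xi$ be a power series in the variables $(x_s)_{s\in\sS}$, with nonnegative coefficients and $\xi(1,\dots,1)<\infty$. No convexity is assumed. We call $S\subseteq\sS$ \textbf{proper} if $S\notin\{\emptyset,\sS\}$. We assume that $\xi$ is \textbf{connected}: for each proper $S$, some monomial of $\xi$ contains a variable in $S$ and a variable outside $S$. Let $H$ be a centered Gaussian field, independent of the cascades, with
\[
\E[H(\sigma)H(\sigma')]=\xi(q(\sigma\wedge\sigma'))-\xi(q(\bar0)).
\]
Subtracting $\xi(q(\bar 0))$ removes a Gaussian variable common to all configurations. For $t\ge0$, the partition function is
\[
Z(t)=\sum_\sigma\exp\Big(\sum_{s\in\sS}\sum_{j=1}^ku_s(\sigma_s|_j)+\sqrt{2t}\,H(\sigma)\Big).
\]
We denote by $\la\cdot\ra_t$ the average over two independent samples $\sigma,\sigma'$ from the associated Gibbs measure.

The result involves one polytope for each level. For $1\le j\le k$, $S\subseteq\sS$ and $y\in\R^\sS$, set
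\[
\rho_j(S)=\xi(q(\bar j))-\xi(q(\bar j-\1_S)),\qquad y(S)=\sum_{s\in S}y_s,
\]
and
\begin{align*}
P_j&=\{y\in\R^\sS:\ y(\sS)=\rho_j(\sS)\text{ and }y(S)\le\rho_j(S)\text{ for all }S\subseteq\sS\},\\
P_{j,S}&=\{y\in P_j:\ y(S)=\rho_j(S)\}.
\end{align*}
Let $|P_j|$ be the Lebesgue measure of the image of $P_j$ in $\R^{n-1}$ after one coordinate is deleted. For proper $S$, let $|P_{j,S}|$ be the measure of the image of $P_{j,S}$ in $\R^{n-2}$ after one coordinate in $S$ and one outside $S$ are deleted. The choice of coordinates does not matter, and $\R^0$ has measure $1$. We will see that $0<|P_j|<\infty$.

\begin{theorem}\label{t.main}
The following holds as $t\to\infty$.
\begin{enumerate}
\item For $0\le i\le k$, the probability $\E\la\1_{\{\sigma\wedge\sigma'=\bar i\}}\ra_t$ tends to $m_{i+1}-m_i$. For every non-constant $r\in\cR$,
\begin{equation}\label{e.main}
t\,\E\la\1_{\{\sigma\wedge\sigma'=r\}}\ra_t\longrightarrow\kappa_r:=
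\begin{cases}
\dfrac{|P_{j,S}|}{m_j|P_j|}&\text{if }r=\bar j-\1_S\text{ with $S$ proper},\\[3mm]
0&\text{if }\max r-\min r\ge2.
\end{cases}
\end{equation}
\item The random variable
\[
\log Z(t)-\sum_{j=1}^k\Big(t\,m_j\rho_j(\sS)+\frac1{m_j}\log\big((m_j^2t)^{n-1}|P_j|\big)\Big)
\]
converges in law to $\log\Sigma$.
\end{enumerate}
\end{theorem}

For pair interactions, the volumes count spanning forests. Let $(\sS,E)$ be a connected graph with conductances $\omega_e>0$ and effective resistance $\mathsf R_{\rm eff}$. Let $\tau(S)$ be the sum of $\prod_{e\in T}\omega_e$ over the spanning trees $T$ of the subgraph induced by $S$.

\begin{corollary}[Resistance law]\label{c.res}
Suppose that $q_{s,j}=q_j$ for all $s$ and that $\xi(x)=\sum_{e=\{s,s'\}\in E}\omega_ex_sx_{s'}$. For every $j$ and every proper $S$,
\begin{equation}\label{e.forest}
\lim_{t\to\infty}t\,\E\la\1_{\{\sigma\wedge\sigma'=\bar j-\1_S\}}\ra_t=\frac1{m_j(q_j-q_{j-1})^2}\,\frac{\tau(S)\,\tau(\sS\setminus S)}{\tau(\sS)}.
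\end{equation}
For all $s,s'\in\sS$,
\begin{equation}\label{e.res}
\lim_{t\to\infty}t\,\E\la(R_s-R_{s'})^2\ra_t=2\,\mathsf R_{\rm eff}(s,s')\sum_{j=1}^k\frac1{m_j}.
\end{equation}
In particular, on the torus $(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$ and unit conductances, for every nonzero frequency $p\in\frac{2\pi}L\{0,\dots,L-1\}^d$,
\begin{equation}\label{e.fourier}
\lim_{t\to\infty}\frac t{L^d}\,\E\Big\la\Big|\sum_se^{\mathrm ip\cdot s}R_s\Big|^2\Big\ra_t=\frac{\sum_{j=1}^k1/m_j}{\sum_{a=1}^d(1-\cos p_a)}.
\end{equation}
\end{corollary}

Thus each level of replica symmetry breaking contributes one massless mode, whose amplitude does not depend on the values $q_j$. The correction \eqref{e.res} is bounded uniformly in $L,s,s'$ if and only if $d\ge3$. This is the behavior of spin waves in a magnet with a continuous symmetry, although our configurations are discrete.

\begin{remark}[Finite systems]\label{r.finite}
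Take $n$ independent spin glasses on $\{-1,1\}^N$ whose overlap arrays converge to those of the cascades above. An example is given by copies of a generic mixed $p$-spin model whose Parisi measure has $k+1$ atoms \cite{Pbook}. Couple them through a Gaussian field of covariance $2t\xi(R)$. This is the multi-species Hamiltonian of \cite{CIM}, with a variance of order $1$ in place of $N$. As $N\to\infty$, the law of the overlap vector converges to that of $R$ under $\E\la\cdot\ra_t$; see Appendix~\ref{a.finite}.
\end{remark}

The question behind this work is whether replica symmetry breaking persists on $\mathbb Z^d$ at a \emph{fixed} coupling. We do not settle it. Our limits are taken on a fixed graph, so Corollary~\ref{c.res} proves neither long-range order for $d\ge3$ nor its absence for $d\le2$. It also says nothing about the Edwards--Anderson model. Finally, the number of levels must be finite, and the constant in \eqref{e.res} diverges with $k$.

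The proof has three steps.

(1) We describe the disorder as seen from a sampled configuration. This gives an exact expression for the law of the profile, as an integral over the $nk$ cascade energies of the sample. The rest of the disorder enters through finitely many partial partition functions.

(2) We determine the logarithms of these partition functions up to $o(t)$, by a greedy construction and a fractional moment bound.

(3) The integral then localizes on a dilate of $m_1P_1\times\dots\times m_kP_k$. A non-constant profile has appreciable weight only within distance $O(1)$ of one face, which explains the ratio in \eqref{e.main}. The estimates of step (2) are too crude to give the normalizing constant. We recover it from the fact that probabilities sum to one, and the same idea gives the negative moments of $Z(t)$.

\medskip
\noindent\textbf{Related works.}
The cascades are due to Ruelle \cite{Ruelle}; see also \cite{BS,Pbook}. Synchronization was introduced by Panchenko \cite{Pmulti}. After \cite{CIM}, the free energy of non-convex models was obtained for spherical spins \cite{CM}, for Ising spins in a field \cite{BM}, and for vector spins \cite{BCHIM}. The last of these papers also studies the disorder conditionally on a sample, through a log-concavity property credited there to Aronow and Lopatto. Here we compute the relevant conditional law explicitly.

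The closest model in the mathematical literature is the non-hierarchical generalized random energy model of Bolthausen and Kistler \cite{BK}. All its interactions are extensive, and ultrametricity holds in the limit under an irreducibility condition. The locking of the overlaps of weakly coupled glasses has been studied in physics \cite{FPV92,FPR}. Massless modes and the lower critical dimension are discussed by the replica method in \cite{DKT,FPV94}. Among recent rigorous results, replica symmetry breaking is proved for certain long-range models in \cite{LR}, and locally for the Edwards--Anderson model as $d\to\infty$ in \cite{Local}. We know of no earlier exact formula for the deviation from synchronization on a general graph.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s.poly} describes the polytopes. Section~\ref{s.bounds} defines and estimates the partial partition functions, and Section~\ref{s.exact} contains the exact representation. We evaluate the resulting integrals in Section~\ref{s.int}. Theorem~\ref{t.main} is proved in Section~\ref{s.proof} and Corollary~\ref{c.res} in Section~\ref{s.pair}. Appendix~\ref{a.finite} justifies Remark~\ref{r.finite}. Constants $c,C\in(0,\infty)$ may depend on everything except $t$ and the arguments of the function being estimated.

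\section{The polytopes}\label{s.poly}

In this section we split $H$ into independent pieces and relate the $P_j$ to the inequalities that will arise later. We order $\cR$ coordinatewise. There are numbers $(c_\ell)_{\ell\in\cR}$, all nonnegative, such that
\[
\xi(q(r))=\sum_{\ell\le r}c_\ell\qquad(r\in\cR).
\]
Indeed, for a monomial $\prod_sx_s^{p_s}$ one takes
\begin{equation}\label{e.monomial}
c_\ell=\prod_s\big(q_{s,\ell_s}^{p_s}-q_{s,\ell_s-1}^{p_s}\big),
\end{equation}
where $0^0=1$ and the subtracted term is omitted if $\ell_s=0$. The general case follows by summation. Writing $\sigma|_\ell=(\sigma_s|_{\ell_s})_s$, we may therefore assume that
\begin{equation}\label{e.H}
H(\sigma)=\sum_{\ell\ne\bar0}\sqrt{c_\ell}\,g_\ell(\sigma|_\ell),
\end{equation}
where all the $g_\ell(\cdot)$ are independent standard Gaussian variables.

Set $|\ell|=\max_s\ell_s$ and $T(\ell)=\{s:\ell_s=|\ell|\}$. Then
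\begin{equation}\label{e.rho}
\rho_j(S)=\sum_{|\ell|=j,\ T(\ell)\cap S\ne\emptyset}c_\ell.
\end{equation}
If $\ell\not\le r$, we set $|\ell|_r=\max\{\ell_s:\ell_s>r_s\}$, so that $1\le|\ell|_r\le|\ell|$. We define
\[
\gamma_r=\sum_{\ell\not\le r}c_\ell\,m_{|\ell|_r},\qquad
\beta_r=\sum_{\ell\not\le r}c_\ell\,\big(2m_{|\ell|}-m_{|\ell|_r}\big).
\]
For $v=(v_1,\dots,v_k)\in(\R^\sS)^k$, with $v_j=(v_{s,j})_s$, let
\[
L_r(v)=\sum_{s}\sum_{j>r_s}v_{s,j}=\sum_{j=1}^kv_j(S_j(r)),\qquad S_j(r)=\{s:r_s<j\}.
\]
The set $S_j(r)$ is proper exactly when $\min r<j\le\max r$. Finally, let $D=k(n-1)$ and
\begin{align*}
K&=\{v:\ L_r(v)\le\beta_r\text{ for all }r\in\cR,\text{ with equality for constant }r\},\\
K_r&=\{v\in K:\ L_r(v)=\beta_r\}.
\end{align*}

\begin{lemma}\label{l.poly}
Each $P_j$ is compact and has dimension $n-1$, and $K=m_1P_1\times\dots\times m_kP_k$. If $r=\bar j-\1_S$ with $S$ proper, then $K_r$ is the same product with $P_j$ replaced by $P_{j,S}$. If $\max r-\min r\ge2$, then $K_r$ is empty or has dimension at most $D-2$.
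\end{lemma}

\begin{proof}
On $P_j$ the coordinates are bounded above and have a fixed sum, so $P_j$ is compact. By \eqref{e.rho}, the point
\[
y=\sum_{|\ell|=j}c_\ell\,\frac{\1_{T(\ell)}}{|T(\ell)|}
\]
belongs to $P_j$. Let $S$ be proper, and let $A$ be the set of variables of a monomial of $\xi$ that meets both $S$ and its complement. By \eqref{e.monomial}, we have $c_\ell>0$ for $\ell=j\1_A$. Hence $y(S)<\rho_j(S)$, and $P_j$ has dimension $n-1$.

By \eqref{e.rho} again, $\sum_jm_j\rho_j(S_j(r))$ is the sum of $c_\ell m_{|\ell|}$ over those $\ell\not\le r$ for which $|\ell|_r=|\ell|$. Therefore
\begin{equation}\label{e.beta}
\beta_r\ge\sum_{j=1}^km_j\rho_j(S_j(r)).
\end{equation}
Equality holds when $r\in\{j-1,j\}^\sS$. To see this, let $\ell\not\le r$. If $|\ell|>j$, then clearly $|\ell|_r=|\ell|$. Otherwise $j\le|\ell|_r\le|\ell|\le j$.

It follows that the equalities in the definition of $K$ amount to $v_j(\sS)=m_j\rho_j(\sS)$ for all $j$. When they hold and $r=\bar j-\1_S$, we have
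\[
L_r(v)-\beta_r=v_j(S)-m_j\rho_j(S).
\]
These profiles thus give the constraints $v_j\in m_jP_j$, which imply all the other constraints by \eqref{e.beta}. This identifies $K$ and $K_{\bar j-\1_S}$. By \eqref{e.beta}, every $v\in K_r$ satisfies $v_j(S_j(r))=m_j\rho_j(S_j(r))$ for all $j$. If $\max r-\min r\ge2$, at least two of the sets $S_j(r)$ are proper, which proves the last claim.
\end{proof}

\section{Partial partition functions}\label{s.bounds}

We now add a distinguished configuration to the model and estimate the total weight of the configurations that have a given profile relative to it. This section and the next do not use that $\xi$ is connected, and they remain valid for $n=1$.

For each species, we enlarge the tree of words by the vertices $0^i\alpha$, made of $i$ zeros followed by letters in $\N$, with total length at most $k$. Each vertex of length $j-1$ has children indexed by $\N$, whose energies $u_s$ form an independent Poisson process of intensity $m_je^{-m_ju}\dd u$. The energies of the vertices $0,00,\dots,0^k$ are left unspecified for now. We extend the independent families $g_\ell$ to the new indices.

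Let $o$ be the configuration with $o_s=0^k$ for all $s$. For $r\in\cR$, set
\[
Z_r=\sum_{\sigma:\ \sigma\wedge o=r}\exp\Big(\sum_s\sum_{j>r_s}u_s(\sigma_s|_j)+\sqrt{2t}\sum_{\ell\not\le r}\sqrt{c_\ell}\,g_\ell(\sigma|_\ell)\Big),\qquad Y_r=e^{-t\gamma_r}Z_r.
\]
A configuration in this sum is specified by a letter in $\N$ for each pair $(s,j)$ with $j>r_s$. We call such a pair a \textbf{free cell} of level $j$. We record three facts.
\begin{itemize}
\item No $Z_r$ depends on the variables $g_\ell(o|_\ell)$.
\item The variables $Z_{\bar0},\dots,Z_{\bar k}$ are independent, since they involve disjoint sets of Poisson processes and Gaussian variables.
\item For $i<k$, the variable $Z_{\bar i}$ has the law of the partition function of the model with parameters $m_{i+1},\dots,m_k$ and $q_{s,i},\dots,q_{s,k}$. In particular, $Z_{\bar0}$ has the law of $Z(t)$. Also $Z_{\bar k}=1$.
\end{itemize}

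We use two standard properties of a Poisson process $(u_a)$ of intensity $me^{-mu}\dd u$; see \cite[Section~2.2]{Pbook}. First, if the $X_a$ are i.i.d., independent of $(u_a)$, and $\E e^{mX_1}<\infty$, then the process $(u_a+X_a)$ has the law of $(u_a)$ translated by $m^{-1}\log\E e^{mX_1}$. Second, for $\mu>m$, the sum $\sum_ae^{\mu u_a}$ has finite moments of every order in $(0,m/\mu)$.

\begin{proposition}[First-order bounds]\label{p.bounds}
For all $r\in\cR$, $p>0$ and $\delta>0$,
\[
\sup_{t\ge0}\E Y_r^{-p}<\infty\qquad\text{and}\qquad\sup_{t\ge0}e^{-\delta t}\,\E Y_r^{m_1/2}<\infty.
\]
In particular, $0<Z_r<\infty$ almost surely.
\end{proposition}

\begin{proof}
\emph{Step 1: negative moments.} Order the free cells by increasing level, breaking ties arbitrarily. Assign each $\ell\not\le r$ to the last of the cells $(s,\ell_s)$ with $\ell_s>r_s$. This cell has level $|\ell|_r$, and $\sigma|_\ell$ is determined by the letters up to and including this cell.

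We choose the letters in order. At the cell $(s,j)$, we choose the letter that maximizes
\begin{equation}\label{e.greedy}
u_s(\sigma_s|_j)+\sqrt{2t}\sum_{\ell\text{ assigned to }(s,j)}\sqrt{c_\ell}\,g_\ell(\sigma|_\ell).
\end{equation}
None of these variables has been examined before, and different letters involve different Gaussian variables. Let $C_{s,j}$ be the sum of the $c_\ell$ assigned to $(s,j)$. Given the past, the values \eqref{e.greedy} form a Poisson process of intensity $m_je^{-m_ju}\dd u$ translated by $tm_jC_{s,j}$. Their maximum is thus $tm_jC_{s,j}-m_j^{-1}\log\mathsf e_{s,j}$, where the $\mathsf e_{s,j}$ are independent standard exponential variables. Since $\sum m_jC_{s,j}=\gamma_r$, keeping only the chosen configuration gives
\[
Y_r\ge\prod_{(s,j)\text{ free}}\mathsf e_{s,j}^{-1/m_j}.
\]
The first bound follows.

\smallskip
\emph{Step 2: a positive moment.} Fix $\eta\in(0,1-m_k)$, and set $\mu_j=m_j+\eta$ for $j\le k$ and $\mu_{k+1}=1$. Let $C_j$ be the sum of $c_\ell$ over $\ell\not\le r$ with $|\ell|_r=j$. Let $G_j$ be the corresponding part of the Gaussian term in the definition of $Z_r$. It has variance $2tC_j$ and depends only on the letters of level at most $j$. Define $X_k=1$ and
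\[
X_{j-1}=\sum\exp\Big(\sum_{s:\ r_s<j}u_s(\sigma_s|_j)+G_j\Big)X_j,
\]
where the outer sum runs over the letters in the free cells of level $j$. Then $X_0=Z_r$.

Write $\|X\|_\mu=(\E_gX^\mu)^{1/\mu}$, where $\E_g$ integrates only the Gaussian variables. Under $\E_g$, the variables $G_j$ and $X_j$ are independent. Since $x\mapsto x^{\mu_j}$ is subadditive and $\mu_j\le\mu_{j+1}$,
\[
\|X_{j-1}\|_{\mu_j}^{\mu_j}\le e^{t\mu_j^2C_j}\sum\exp\Big(\mu_j\sum_{s:\ r_s<j}u_s(\sigma_s|_j)\Big)\|X_j\|_{\mu_{j+1}}^{\mu_j}.
\]
Iterating this inequality yields
\begin{equation}\label{e.frac}
\|Z_r\|_{\mu_1}\le\exp\Big(t\sum_j\mu_jC_j\Big)\prod_sN_s(0^{r_s}),
\end{equation}
where $N_s=1$ on words of length $k$, and
\[
N_s(\alpha)^{\mu_j}=\sum_{a\in\N}\big(e^{u_s(\alpha a)}N_s(\alpha a)\big)^{\mu_j}\qquad\text{for $\alpha$ of length $j-1$}.
\]
By downward induction and the two Poisson properties above, $N_s(\alpha)$ has finite moments of every order in $(0,m_j)$ when $\alpha$ has length $j-1$. The factors $N_s(0^{r_s})$ are independent and do not depend on $t$. Since $\sum_jm_jC_j=\gamma_r$, Jensen's inequality and \eqref{e.frac} give
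\[
\E Y_r^{m_1/2}\le C\exp\Big(\eta t\sum_jC_j\Big).
\]
It remains to take $\eta$ small.
\end{proof}

\section{An exact representation}\label{s.exact}

In this section we express the law of the profile, for every $t$, through finite-dimensional integrals. Set $w_i=m_{i+1}-m_i$ for $0\le i\le k$, so that $\sum_iw_i=1$. Given $b\in\R^\cR$ with $b_{\bar k}=0$, and $v\in(\R^\sS)^k$, let
\[
z_r=L_r(v)-b_r,\qquad\pi_r=\frac{e^{z_r}}{\sum_{r'\in\cR}e^{z_{r'}}}.
\]
Note that $z_{\bar k}=0$. For $r\in\cR$ and $p\ge0$, define
\[
I_r(b)=\int\pi_r\prod_{i=0}^k\pi_{\bar i}^{w_i}\dd v,\qquad
J_p(b)=\int\pi_{\bar0}^p\prod_{i=0}^k\pi_{\bar i}^{w_i}\dd v.
\]
Both are at most $J_0(b)$. We also set
\[
M=\prod_{j=1}^km_j^n,\qquad W=\prod_{i=0}^{k-1}Y_{\bar i}^{-w_i},\qquad
B_r=t\beta_r+\sqrt{2t}\sum_{\ell\not\le r}\sqrt{c_\ell}\,g_\ell(o|_\ell)-\log Y_r.
\]

\begin{proposition}[Representation]\label{p.exact}
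For all $t\ge0$, $r\in\cR$ and $p\ge0$,
\begin{align}
\E\la\1_{\{\sigma\wedge\sigma'=r\}}\ra_t&=M\,\E\big[W\,I_r(B)\big],\label{e.exact1}\\
\E Y_{\bar0}^{-p}&=M\,\E\big[W\,Y_{\bar0}^{-p}\,J_p(B)\big].\label{e.exact2}
\end{align}
\end{proposition}

\begin{proof}
The Mecke formula \cite[Theorem~4.1]{LP} states that a Poisson process $\Pi$ of intensity $\lambda$ satisfies
\[
\E\sum_{x\in\Pi}F(x,\Pi)=\int\E F(x,\Pi\cup\{x\})\,\lambda(\mathrm dx)
\]
for every measurable $F\ge0$. We apply it at each level of each cascade, regarding the subtree below a point as a mark. Let $F(\sigma)\ge0$ be a function of a configuration and of the disorder that does not depend on the labelling of the trees. We obtain
\begin{equation}\label{e.mecke}
\E\sum_\sigma F(\sigma)=M\int\exp\Big(\sum_{j=1}^km_jv_j(\sS)\Big)\,\E F(o)\dd v,
\end{equation}
where the right side refers to the enlarged model with $u_s(0^j)=-v_{s,j}$. The Gaussian variables are unaffected, because they are i.i.d.\ and independent of the cascades.

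In the enlarged model, the total weight of $\{\sigma:\sigma\wedge o=r\}$ divided by the weight of $o$ equals $e^{z_r}$, where we take
\[
b_r=\sqrt{2t}\sum_{\ell\not\le r}\sqrt{c_\ell}\,g_\ell(o|_\ell)-\log Z_r.
\]
This set therefore has Gibbs probability $\pi_r$. In particular $o$ has probability $\pi_{\bar k}$, and the partition function equals $Z_{\bar0}/\pi_{\bar0}$.

To prove \eqref{e.exact1}, let $F(\sigma)$ be the Gibbs probability of $\sigma$ times that of $\{\sigma':\sigma\wedge\sigma'=r\}$. Then $F(o)=\pi_{\bar k}\pi_r$. To prove \eqref{e.exact2}, let $F(\sigma)$ be the Gibbs probability of $\sigma$ times $(e^{-t\gamma_{\bar0}}Z(t))^{-p}$. Then $F(o)=\pi_{\bar k}\pi_{\bar0}^pY_{\bar0}^{-p}$.

Since $\sum_{i<j}w_i=m_j$, we have $\sum_jm_jv_j(\sS)=\sum_iw_iL_{\bar i}(v)$, and hence
\[
\exp\Big(\sum_jm_jv_j(\sS)\Big)\pi_{\bar k}=\exp\Big(\sum_iw_ib_{\bar i}\Big)\prod_i\pi_{\bar i}^{w_i}.
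\]
In the same way, $\gamma_{\bar i}=\sum_{|\ell|>i}c_\ell m_{|\ell|}$ gives $\sum_iw_i\gamma_{\bar i}=\sum_\ell c_\ell m_{|\ell|}^2$. With $a_\ell=m_{|\ell|}\sqrt{2tc_\ell}$, it follows that
\[
\exp\Big(\sum_iw_ib_{\bar i}\Big)=W\prod_{\ell\ne\bar0}\exp\Big(a_\ell\,g_\ell(o|_\ell)-\frac{a_\ell^2}2\Big).
\]
The product is the density that shifts each $g_\ell(o|_\ell)$ by $a_\ell$. This shift leaves every $Y_r$ unchanged and turns $b$ into $B$. Inserting these identities into \eqref{e.mecke} proves both formulas.
\end{proof}

\section{Asymptotics of the integrals}\label{s.int}

This section is deterministic. For $\zeta=(\zeta_0,\dots,\zeta_{k-1})\in\R^k$, set $\zeta_k=0$, $\Theta=\sum_{i=0}^ke^{\zeta_i}$ and $\theta_i=e^{\zeta_i}/\Theta$. The change of variables from $\zeta$ to $\theta$ gives the Dirichlet integrals
\begin{equation}\label{e.dirichlet}
A_p:=\int\theta_0^p\prod_{i=0}^k\theta_i^{w_i}\dd\zeta=\frac{\Gamma(m_1+p)}{\Gamma(1+p)}\prod_{i=1}^k\Gamma(w_i),\qquad
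\int\theta_l\prod_{i=0}^k\theta_i^{w_i}\dd\zeta=w_lA_0.
\end{equation}
We write $\Delta=\prod_jm_j^{n-1}|P_j|$.

\begin{proposition}\label{p.int}
We have $J_0(b)\le C(1+|b|)^D$ for all $b$. If $t\to\infty$ and $b/t\to\beta$, then
\[
\frac{J_p(b)}{t^D}\to\Delta A_p,\qquad\frac{I_{\bar i}(b)}{t^D}\to w_i\Delta A_0,\qquad
\frac{I_r(b)}{t^{D-1}}\to\kappa_r\Delta A_0\quad\text{for non-constant }r.
\]
\end{proposition}

\begin{proof}
In this proof, $r$ and $r'$ denote non-constant profiles.

\smallskip
\emph{Step 1: coordinates.} Fix $s_*\in\sS$. We use the coordinates
\[
x=(v_{s,j})_{s\ne s_*,\,1\le j\le k}\in\R^D,\qquad\zeta_i=z_{\bar i}\quad(0\le i<k).
\]
This change of variables is triangular and preserves Lebesgue measure. We can write
\[
z_r=h_r(x,b)+\lambda_r(\zeta),
\]
where $h_r$ is linear in the pair $(x,b)$ and $\lambda_r$ is linear. Let $h=\max_rh_r$. The set $\widehat K=\{x:h(x,\beta)\le0\}$ is the image of $K$ under $v\mapsto x$. By Lemma~\ref{l.poly}, it has volume $\Delta>0$.

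We have $h_r(x,0)=\sum_jv_j(S_j(r))$, where $x$ is completed to $v$ by requiring $v_j(\sS)=0$ for all $j$. This has three consequences.
\begin{enumerate}
\item[(a)] The coefficient of $x_{s,j}$ in $h_r$ is $\1_{S_j(r)}(s)-\1_{S_j(r)}(s_*)$. At least one of these coefficients equals $\pm1$.
\item[(b)] For $r=\bar j-\1_{\{s\}}$ we have $h_r(x,0)=v_{s,j}$. Hence $h(x,b)\ge c|x|-C|b|$.
\item[(c)] If $r'\ne r$, the hyperplanes $\{h_r(\cdot,\beta)=0\}$ and $\{h_{r'}(\cdot,\beta)=0\}$ are distinct.
\end{enumerate}
To prove (c), suppose that $h_r(\cdot,\beta)=a\,h_{r'}(\cdot,\beta)$ with $a\ne0$. If $a<0$, then $\widehat K$ lies in a hyperplane, which is impossible. If $a>0$, then $\1_{S_j(r)}-a\1_{S_j(r')}$ is constant on $\sS$ for each $j$. The sets $S_j(r)$ and $S_j(r')$ are then proper for the same values of $j$, and they coincide for those values. This forces $r=r'$.

\smallskip
\emph{Step 2: domination.} We have
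\[
\prod_i\pi_{\bar i}^{w_i}=\chi\prod_i\theta_i^{w_i},\qquad\chi=\frac\Theta{\Theta+\sum_re^{z_r}}.
\]
Since $\zeta_k=0$,
\[
\prod_i\theta_i^{w_i}\le e^{-c|\zeta|},\qquad\chi\le\min\big(1,Ce^{C|\zeta|-h}\big),\qquad\pi_r\le\min\big(1,e^{C|\zeta|+h_r}\big).
\]
We raise the last two bounds to a small power. For some $\eps>0$, and with $h_+=\max(h,0)$, this gives
\begin{equation}\label{e.dom}
\prod_i\pi_{\bar i}^{w_i}\le Ce^{-c|\zeta|-2\eps h_+},\qquad
\pi_r\prod_i\pi_{\bar i}^{w_i}\le Ce^{-c|\zeta|-\eps h_+-\eps|h_r|}.
\end{equation}
The first inequality and (b) prove the bound on $J_0$.

\smallskip
\emph{Step 3: the interior.} Substitute $x=tx'$, so that $h_r(x,b)=t\,h_r(x',b/t)$. If $h(x',\beta)<0$, then all the $z_r$ tend to $-\infty$, and $\pi_{\bar i}\to\theta_i$. If $h(x',\beta)>0$, then $\chi\to0$. The remaining values of $x'$ form a null set. For $t\ge1$, the bound \eqref{e.dom} and (b) provide an integrable majorant. Dominated convergence and \eqref{e.dirichlet} give the first two limits.

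\smallskip
\emph{Step 4: the faces.} Fix $r$. By (a), we may replace one coordinate of $x$ by $y=h_r(x,b)$ without changing Lebesgue measure. Write the other $D-1$ coordinates as $tx''$. For fixed $(y,x'')$, the point $x/t$ converges to the point $\widehat x$ of the hyperplane $\{h_r(\cdot,\beta)=0\}$ with coordinates $x''$.

By (c), for almost every $x''$ we have $h_{r'}(\widehat x,\beta)\ne0$ for all $r'\ne r$. If $\widehat x\notin\widehat K$, the integrand of $I_r$ tends to zero. If $\widehat x\in\widehat K$, then $z_{r'}\to-\infty$ for all $r'\ne r$, and the integrand tends to
\[
\frac{\Theta\,e^{y+\lambda_r(\zeta)}}{(\Theta+e^{y+\lambda_r(\zeta)})^2}\prod_i\theta_i^{w_i}.
\]
The fraction has integral $1$ in $y$. By \eqref{e.dom}, (b) and dominated convergence, $t^{1-D}I_r(b)$ tends to $A_0$ times the measure of $\{x'':\widehat x\in\widehat K\}$.

This set is the image of $K_r$ in the coordinates $x''$. By Lemma~\ref{l.poly}, it is null if $\max r-\min r\ge2$. If $r=\bar j-\1_S$, the two coordinates deleted at level $j$ lie on opposite sides of $S$, by (a). The measure is then
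\[
m_j^{n-2}|P_{j,S}|\prod_{i\ne j}m_i^{n-1}|P_i|=\kappa_r\Delta.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{s.proof}

We now insert the asymptotics of Proposition~\ref{p.int} into the identities of Proposition~\ref{p.exact}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
\emph{Step 1: removing the exceptional event.} Fix $\eps>0$ and let $\mathcal B=\{|B-t\beta|>\eps t\}$. By Proposition~\ref{p.bounds}, Markov's inequality and the Gaussian tail bound, $\P(\mathcal B)\le Ce^{-ct}$. The same estimates show that all moments of $|B|/t$, of $W$ and of $Y_{\bar0}^{-1}$ are bounded over $t\ge1$. H\"older's inequality and the bound on $J_0$ then give, for every $p\ge0$,
\[
\E\big[WY_{\bar0}^{-p}\,(t^D+J_0(B))\,\1_{\mathcal B}\big]\le Ce^{-ct}.
\]
Let $\eta>0$. If $\eps$ is small and $t$ is large, then outside $\mathcal B$ the ratios in Proposition~\ref{p.int}, evaluated at $b=B$, are within $\eta/M$ of their limits. Proposition~\ref{p.exact} therefore yields, for large $t$ and non-constant $r$,
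\begin{align}
\big|\E Y_{\bar0}^{-p}-M\Delta A_p\,t^D\,\E[WY_{\bar0}^{-p}]\big|&\le\eta\,t^D\,\E[WY_{\bar0}^{-p}]+Ce^{-ct},\label{e.approx1}\\
\big|t\,\E\la\1_{\{\sigma\wedge\sigma'=r\}}\ra_t-\kappa_rM\Delta A_0\,t^D\,\E W\big|&\le\eta\,t^D\,\E W+Ce^{-ct}.\label{e.approx2}
\end{align}

\smallskip
\emph{Step 2: the profile.} Since $\eta$ is arbitrary, \eqref{e.approx1} with $p=0$ shows that
\[
M\Delta A_0\,t^D\,\E W\longrightarrow1.
\]
Together with \eqref{e.approx2}, this proves \eqref{e.main}. The same argument with $I_{\bar i}$ in place of $I_r$ shows that the probability of the profile $\bar i$ tends to $w_i$.

\smallskip
\emph{Step 3: the partition function.} Set
\[
\Lambda_j=(m_j^2t)^{n-1}|P_j|,\qquad\widehat Y_i=Y_{\bar i}\prod_{j>i}\Lambda_j^{-1/m_j}.
\]
Since $\gamma_{\bar0}=\sum_jm_j\rho_j(\sS)$, we must prove that $\widehat Y_0$ converges in law to $\Sigma$. We show this, together with the convergence of all negative moments, by induction on $k$.

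Let $\Sigma_i$ be the total mass of one cascade with parameters $m_{i+1},\dots,m_k$. For $1\le i<k$, the variable $Z_{\bar i}$ is the partition function of a model with $k-i$ levels, whose polytopes are $P_{i+1},\dots,P_k$. The induction hypothesis gives
\begin{equation}\label{e.induct}
\E\widehat Y_i^{-w_i}\longrightarrow\E\Sigma_i^{-w_i}\in(0,\infty)\qquad(1\le i<k).
\end{equation}
This statement is empty when $k=1$. Next, observe that
\[
M\Delta t^D=\prod_jm_j\Lambda_j,\qquad W=\prod_{i<k}\widehat Y_i^{-w_i}\prod_j\Lambda_j^{-1}.
\]
We multiply \eqref{e.approx1} by $\prod_j\Lambda_j^{p/m_j}$, which grows polynomially in $t$. Using the independence of the $\widehat Y_i$ and $w_0=m_1$, we get
\begin{equation}\label{e.rec}
\E\widehat Y_0^{-p}=(1+o(1))\,A_p\Big(\prod_jm_j\Big)\E\widehat Y_0^{-p-m_1}\prod_{i=1}^{k-1}\E\widehat Y_i^{-w_i}+o(1).
\end{equation}
For a single species and $t=0$, every profile is constant and $J_p=A_p$. In that case \eqref{e.exact2} reads
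\begin{equation}\label{e.rec0}
\E\Sigma^{-p}=A_p\Big(\prod_jm_j\Big)\E\Sigma^{-p-m_1}\prod_{i=1}^{k-1}\E\Sigma_i^{-w_i}.
\end{equation}
We compare \eqref{e.rec} and \eqref{e.rec0} successively for $p=0,m_1,2m_1,\dots$, using \eqref{e.induct}. This shows that $\E\widehat Y_0^{-lm_1}\to\E\Sigma^{-lm_1}$ for every integer $l\ge0$.

By \eqref{e.dirichlet}, we have $1/A_p\le C(1+p)$, so \eqref{e.rec0} implies $\E\Sigma^{-lm_1}\le C^l\,l!$. The law of $\Sigma^{-m_1}$ is thus determined by its moments, and $\widehat Y_0^{-m_1}$ converges in law to $\Sigma^{-m_1}$. Since $0<\Sigma<\infty$ almost surely, $\log\widehat Y_0$ converges in law to $\log\Sigma$. The negative moments of $\widehat Y_0$ are all bounded as $t\to\infty$, so they converge as well. This completes the induction.
\end{proof}

\section{Pair interactions}\label{s.pair}

We use three classical facts about a graph $G=(V,E)$ with conductances $\omega$. Let $(\mathbf e_s)$ be the standard basis of $\R^V$, and let $\mathcal Z(G)$ be the Minkowski sum of the segments $\omega_e[\mathbf e_s,\mathbf e_{s'}]$ over the edges $e=\{s,s'\}$.
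\begin{enumerate}
\item The set $\mathcal Z(G)$ consists of the $y$ such that $y(S)\le\sum_{e\cap S\ne\emptyset}\omega_e$ for all $S\subseteq V$, with equality for $S=V$; see \cite[Section~6]{Post}.
\item After deletion of one coordinate, $\mathcal Z(G)$ has volume $\tau(V)$. Indeed, the volume of a sum of segments is the sum of the absolute determinants of the bases among them \cite{Shephard}, and here the bases are the spanning trees.
\item If $G$ is connected, Kirchhoff's formula \cite[Chapter~4]{LyonsPeres} states that
\[
\mathsf R_{\rm eff}(s,s')=\sum_{S:\ s\in S,\ s'\notin S}\frac{\tau(S)\,\tau(V\setminus S)}{\tau(V)}.
\]
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{c.res}]
Let $G=(\sS,E)$ and $\delta_j=q_j-q_{j-1}$. A direct computation gives
\[
\rho_j(S)=\delta_j^2\sum_{e\cap S\ne\emptyset}\omega_e+q_{j-1}\delta_j\sum_{s\in S}\sum_{e\ni s}\omega_e.
\]
The second term is additive in $S$, so $P_j$ is a translate of $\delta_j^2\mathcal Z(G)$ by (1). To maximize $y(S)$ over $\mathcal Z(G)$, each edge between $S$ and its complement must contribute its endpoint in $S$, while the other edges are unconstrained. Hence $P_{j,S}$ is a translate of
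\[
\delta_j^2\big(\mathcal Z(G[S])\times\mathcal Z(G[\sS\setminus S])\big),
\]
where $G[S]$ is the induced subgraph. By (2),
\[
|P_j|=\delta_j^{2(n-1)}\tau(\sS),\qquad|P_{j,S}|=\delta_j^{2(n-2)}\tau(S)\,\tau(\sS\setminus S),
\]
and \eqref{e.forest} follows from \eqref{e.main}.

The quantity $(R_s-R_{s'})^2$ vanishes on constant profiles. On the profile $\bar j-\1_S$, it equals $\delta_j^2$ if $S$ contains exactly one of $s$ and $s'$, and it vanishes otherwise. The remaining profiles have probability $o(1/t)$. Summing \eqref{e.forest} and using (3) gives \eqref{e.res}.

Finally, let $\mathsf L$ be the Laplacian of $G$, and let $a\in\mathbb C^\sS$ have zero sum. Then
\[
\Big|\sum_sa_sR_s\Big|^2=-\frac12\sum_{s,s'}\bar a_sa_{s'}(R_s-R_{s'})^2,\qquad
-\frac12\sum_{s,s'}\bar a_sa_{s'}\mathsf R_{\rm eff}(s,s')=\bar a\cdot\mathsf L^{-1}a.
\]
On the torus, $a_s=e^{\mathrm ip\cdot s}$ is an eigenvector of $\mathsf L$ with eigenvalue $2\sum_{l=1}^d(1-\cos p_l)$. This gives \eqref{e.fourier}.
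\end{proof}

\appendix
\section{Finite systems}\label{a.finite}

We justify Remark~\ref{r.finite} by a standard replica approximation, of the kind used in \cite{Pbook}. For $\sigma,\sigma'\in(\{-1,1\}^N)^\sS$, write $R_N(\sigma,\sigma')=(N^{-1}\sigma_s\cdot\sigma'_s)_{s\in\sS}$.

\begin{proposition}
Let $(G_{N,s})_{s\in\sS}$ be independent random probability measures on $\{-1,1\}^N$. Assume that, for each $s$, the off-diagonal overlaps of i.i.d.\ samples from $G_{N,s}$ converge jointly in law to those of i.i.d.\ samples from the normalized cascade of species $s$. Let $X_N$ be an independent centered Gaussian field with covariance $\xi(R_N)$. Sample $\sigma,\sigma'$ independently from the probability measure proportional to $e^{\sqrt{2t}X_N}\bigotimes_sG_{N,s}$. Then, as $N\to\infty$, the averaged law of $R_N(\sigma,\sigma')$ converges to the law of $R$ under $\E\la\cdot\ra_t$.
\end{proposition}

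\begin{proof}
Let $f$ be continuous on $[-1,1]^\sS$, let $(\sigma^l)$ be i.i.d.\ samples from $\bigotimes_sG_{N,s}$, and set
\[
U_L(f)=\frac1{L(L-1)}\sum_{l\ne l'\le L}f\big(R_N(\sigma^l,\sigma^{l'})\big)\,e^{\sqrt{2t}(X_N(\sigma^l)+X_N(\sigma^{l'}))}.
\]
Let $U_\infty(f)$ be its conditional expectation given the disorder. We must find the limit of $\E[U_\infty(f)/U_\infty(1)]$.

The variance of $X_N$ does not depend on $N$. Hence $\E|U_L(f)-U_\infty(f)|^2\le C/L$, and Jensen's inequality gives $\E U_\infty(1)^{-1}\le C$, both uniformly in $N$. The ratios are bounded by $\sup|f|$. It follows that $\E[U_L(f)/U_L(1)]$ converges to $\E[U_\infty(f)/U_\infty(1)]$ as $L\to\infty$, uniformly in $N$.

For fixed $L$, the Gaussian expectation of $U_L(f)/U_L(1)$ is a bounded continuous function of the overlaps of $\sigma^1,\dots,\sigma^L$. We may thus let $N\to\infty$. We obtain the same expression for samples from the product of the cascades, with $X_N(\sigma^l)$ replaced by $H(\sigma^l)+g_0+g_l$. Here $g_0,g_1,\dots$ are independent centered Gaussian variables, $g_0$ has variance $\xi(q(\bar0))$, and the others have variance $\xi(1,\dots,1)-\xi(q(\bar k))$. The variable $g_0$ cancels from the ratio. As $L\to\infty$, the others contribute the same constant factor to the numerator and the denominator, by the law of large numbers. The limit is $\E\la f(R)\ra_t$.
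\end{proof}

\end{document}
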